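# A short proof of the Gaussian approximation bounds for the infimum of a Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** González Cázares and Mijatović bounded the error made in the endpoint, the infimum and the time of the infimum of a Lévy process when its small jumps are replaced by a Brownian motion. We give a short proof of their theorem, explicit constants included. It needs no convex minorants, no central limit theorem in Wasserstein distance and no small-time density estimates. The main step is a quadratic transport inequality for infinitely divisible laws, proved by integration by parts and the arithmetic–geometric mean inequality. The proof also improves the $L^2$ bound and the rate for the time of the infimum.

## 1. The theorem

Let $X$ be a real Lévy process with Gaussian coefficient $\sigma^2$ and Lévy measure $\nu$, and let $\bar\sigma_r^2=\int_{|x|<r}x^2\,\nu(dx)$. Fix $\kappa\in(0,1]$ and $t>0$, and put
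$$a=\bar\sigma_\kappa,\qquad v^2=\sigma^2+a^2,\qquad \varphi=a/v,\qquad b=\kappa\varphi^2 .$$
The process and its Gaussian approximation $X'$ [AR] are
$$X=Y+M,\quad M=\sigma B+J,\qquad\qquad X'=Y+M',\quad M'=\sigma B+aB'.$$
Here $B,B'$ are standard Brownian motions, $J$ is the compensated sum of the jumps of modulus less than $\kappa$, and $Y$ consists of the drift and the other jumps. These four processes are independent. We assume $a>0$, since otherwise $X'=X$.

For a càdlàg path $x$, let $\underline x=\inf_{[0,t]}x$. Let $\tau(x)$ be the last $s\in[0,t]$ with $x_s\wedge x_{s-}=\underline x$, where $x_{0-}=x_0$. For a coupling of $X$ and $X'$, write
$$D=\max\{|X_t-X'_t|,\ |\underline X-\underline X'|\}.$$
With $w(s)=\min\{a\sqrt{2s},\,b/2\}$, define
$$\mu_1=\int_0^t w(s)\frac{ds}{s}=\min\{2a\sqrt{2t},\,b\}\Big(1+\log^+\frac{2a\sqrt{2t}}{b}\Big),$$
$$V_K=\int_0^t\min\{2a^2s,\,K^2\kappa^2\varphi^2\}\frac{ds}{s}=\min\{2a^2t,\,K^2\kappa^2\varphi^2\}\Big(1+\log^+\frac{2a^2t}{K^2\kappa^2\varphi^2}\Big).$$
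Write $\mathcal W_p$ for the $L^p$-Wasserstein distance. Call $K>0$ *admissible* if $\mathcal W_2(X_s,X'_s)\le K\kappa\varphi$ for all $s>0$. For $\delta\in(0,2]$, Orey's condition is
$$\inf_{r\in(0,1]}r^{\delta-2}(\bar\sigma_r^2+\sigma^2)>0.\tag{O}$$

**Theorem 1.** The constant $K=1$ is admissible. There is a coupling of $X$ and $X'$ on $[0,t]$ with all of the following properties.

(a) $\mathbb ED\le\mu_1$, and $\mathbb ED^2\le\mu_1^2+V_K$ for every admissible $K$.

(b) $\mathbb E|\tau(X)-\tau(X')|\le b\sqrt t/v=\sqrt t\,(\kappa/a)\varphi^3$.

(c) If (O) holds and $t\le T$, then, with $C$ depending only on $(T,\delta,\sigma,\nu)$,
$$\mathbb E|\tau(X)-\tau(X')|\le\int_0^t\min\{1,\,C\kappa\varphi\, s^{-1/\delta}\}\,ds .$$

### Previous results

Theorem 1 contains the main theorem of González Cázares and Mijatović [GM, Theorem 3], which followed work of Dereich [De], Dia [Di] and Mariucci–Reiß [MR]. The bound on $\mathbb ED$ and part (b) are exactly theirs. The other two bounds are stronger.

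* Their $L^2$ bound is $\|D\|_2\le\sqrt2\,\mu_1+\sqrt{V_K}$, with an unspecified universal admissible $K$.
* Their version of (c) has the integrand raised to the power $2/3$ (see Section 6). For $\sigma=0$ their rate is $\kappa^{\max\{\delta/2,\min\{2/3,\delta\}\}}$, with a logarithm at $\delta=2/3$. Ours is $\kappa^{\min\{1,\delta\}}$, with a logarithm at $\delta=1$.

I know of no other proof of their theorem, although two of its inputs have other proofs. The stick-breaking representation has an elementary proof in [GM2], through convergence of convex minorants. Rio's theorem [Ri] has proofs with explicit constants in [Bo], [DMR] and [FSWW]. The last of these uses the Föllmer process and Hermite expansions, and yields $K=2$.

### What is simpler

We keep the coupling idea of [GM]: cut time into the same random pieces for both processes, and couple the increments by quantiles. The table shows the results on which their proof rests and what replaces each of them. Every replacement is proved below.

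| Input in [GM] | Replacement |
|---|---|
| Rio's central limit theorem in $\mathcal W_2$ [Ri] | Integration by parts and AM–GM (Lemma 2) |
| Stick-breaking representation, from the convex minorant [PU, GMU] | Spitzer's finite identity (Lemma 4) and a weak limit |
| Esseen's mean central limit theorem | A Taylor expansion and a Fourier integral |
| Picard's density estimates [Pi], with a conversion from Wasserstein to Kolmogorov distance | Fourier inversion |
| Small-time moment asymptotics [FL] | Cauchy–Schwarz |

Besides textbook facts, we quote only the classical Berry–Esseen inequality, which [GM] also uses. For $n$ i.i.d. centred variables $\zeta_i$ with total variance $\Sigma^2$,
$$\sup_x\big|\mathbb P(\zeta_1+\dots+\zeta_n\le x)-\Phi(x/\Sigma)\big|\le \frac{n\,\mathbb E|\zeta_1|^3}{2\Sigma^3}.\tag{BE}$$
See [KS] for the constant. This citation affects only the numerical factor in (b), as Section 6 shows. Throughout, $N$ is a standard normal variable and $\Phi$ is its distribution function.

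## 2. A transport inequality

**Lemma 2.** Let $L$ be infinitely divisible with mean $0$ and variance $1$. Write its exponent in Kolmogorov's form,
$$\log\mathbb Ee^{iuL}=\mathbb E\,\frac{e^{iuZ}-1-iuZ}{Z^2},\tag{1}$$
where $Z$ is a random variable and the ratio equals $-u^2/2$ at $Z=0$. Then $\mathcal W_2(L,N)^2\le\mathbb EZ^2$.

The proof starts from the zero-bias identity [GR, AH]. The idea of adding noise to obtain a Stein coefficient comes from [Ch, BG], and the use of such coefficients to control $\mathcal W_2$ comes from [LNP].

*Proof.* Let $m=\mathbb EZ^2$, which we may assume finite. Replacing $Z$ by $0$ with probability $\varepsilon$ exchanges an independent summand of $L$ of variance $\varepsilon$ for a Gaussian one. This moves $L$ by at most $\sqrt{2\varepsilon}$ in $\mathcal W_2$ and does not increase $m$. So we may assume that $L$ has an independent Gaussian summand of variance $\varepsilon>0$.

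Take $L,Z,U$ independent, with $U$ uniform on $[0,1]$, and set $L^*=L+UZ$. Differentiating (1) gives
$$\mathbb E[Lf(L)]=\mathbb Ef'(L^*)$$
for $f(x)=e^{iux}$. Fourier inversion and a cutoff extend this to all smooth $f$ with bounded derivative. For such $f$ we also have
$$\int_0^1\big(f(L+uZ)-f(L)\big)\,du=\int_0^1(1-u)Zf'(L+uZ)\,du .$$
Multiply this by $L$, take expectations, and add the previous identity:
$$\mathbb E[Lf(L^*)]=\mathbb E[\rho f'(L^*)],\qquad \rho=\mathbb E\big[1+(1-U)ZL\,\big|\,L^*\big].\tag{2}$$
By independence, $\mathbb E\rho=1$ and $\mathbb E\rho^2\le1+m/3$. If $f'\ge0$, the left side of (2) equals $\mathbb E[L(f(L+UZ)-f(UZ))]\ge0$. Hence $\rho\ge0$.

Let $F$ be the distribution function of $L^*$, and let $g=\Phi^{-1}\circ F$. Because of the Gaussian summand, $g$ is smooth and $0<g'\le\varepsilon^{-1/2}$. Indeed, $F(x)$ is a mixture of functions $\Phi((x-y)/\sqrt\varepsilon)$, and $I=\Phi'\circ\Phi^{-1}$ is concave. Jensen's inequality therefore gives $F'\le\varepsilon^{-1/2}I(F)$.

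Couple $L$ with the standard normal variable $N=g(L^*)$. By (2) and Gaussian integration by parts,
$$\mathbb E[LN]=\mathbb E[\rho g'(L^*)],\qquad \mathbb E\frac1{g'(L^*)}=\mathbb E[Ng^{-1}(N)]\le\frac{1+\mathbb E(L^*)^2}{2}=1+\frac m6 .$$
The AM–GM inequality gives $\rho g'+1/g'+\rho^2\ge3\rho$. Taking expectations,
$$\mathbb E[LN]\ge3-\Big(1+\frac m6\Big)-\Big(1+\frac m3\Big)=1-\frac m2 .$$
Thus $\mathbb E(L-N)^2=2-2\,\mathbb E[LN]\le m$. ∎

## 3. Estimates at a fixed time

Let $(\xi_s,\xi_s')$ be the quantile coupling of $X_s$ and $X'_s$, and put
$$\Delta_s=\xi_s-\xi'_s,\qquad \alpha_s=(\xi_s\wedge0)-(\xi'_s\wedge0),\qquad d(s)=|\mathbb P(X_s\le0)-\mathbb P(X'_s\le0)|.$$
The events $\{\xi_s\le0\}$ and $\{\xi'_s\le0\}$ are nested, so exactly one of them occurs with probability $d(s)$. The quantile coupling is optimal for every $p\ge1$, so
$$\|\Delta_s\|_p=\mathcal W_p(X_s,X_s')\le\mathcal W_p(M_s,M'_s).$$

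**Lemma 3.** For every $s>0$:

(i) $\mathbb E\Delta_s^2\le\min\{2a^2s,\ \kappa^2\varphi^2\}$.

(ii) If $\varphi^2\le15/16$, then $\mathbb E|\Delta_s|\le w(s)$.

(iii) If $\varphi^2\ge15/16$, then $\mathbb E\Delta_s=0$ and $|\mathbb E\alpha_s|\le w(s)/2$.

(iv) $d(s)\le b/(2v\sqrt s)$.

(v) If (O) holds and $s\le T$, then $d(s)\le C\kappa\varphi s^{-1/\delta}$, with $C=C(T,\delta,\sigma,\nu)$.

Part (iii) serves only to recover the exact constant in $\mu_1$. In its range, (i) already gives $\mathbb E|\Delta_s|\le2.1\,w(s)$.

*Proof of (i).* The first bound holds because $\mathbb E(J_s-aB'_s)^2=2a^2s$. For the second, apply Lemma 2 to $L=M_s/(v\sqrt s)$. Then $v\sqrt s\,Z$ has law $v^{-2}\big(\sigma^2\delta_0(dx)+x^2\mathbf 1_{|x|<\kappa}\,\nu(dx)\big)$, so
$$\mathcal W_2(M_s,M'_s)^2\le v^{-2}\int_{|x|<\kappa}x^4\,\nu(dx)\le\kappa^2\varphi^2 .$$

*Proof of (ii).* We use Lindeberg's interpolation. Let $f$ be $1$-Lipschitz. For $0\le r\le s$, let $f_r(y)=\mathbb Ef(y+\sqrt{sv^2-ra^2}\,N)$. Two Gaussian integrations by parts, with $\mathbb E|N^2-1|=\sqrt{8/(\pi e)}<1$, give $|f_r'''|\le(sv^2-ra^2)^{-1}$. The generator of $J$ and the heat equation give
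$$\frac d{dr}\mathbb Ef_r(J_r)=\mathbb E\int_{|x|<\kappa}\Big[f_r(J_r+x)-f_r(J_r)-xf_r'(J_r)-\frac{x^2}2f_r''(J_r)\Big]\nu(dx).$$
By Taylor's formula,
$$|\mathbb Ef(M_s)-\mathbb Ef(M'_s)|\le\frac{\kappa}{6}\int_0^s\frac{a^2\,dr}{sv^2-ra^2}=\frac\kappa6\log\frac1{1-\varphi^2}\le\frac b2 .$$
The last step uses $-\log(1-x)\le3x$ on $[0,15/16]$, which follows from convexity and $\log16<45/16$. Kantorovich–Rubinstein duality gives $\mathbb E|\Delta_s|\le b/2$, and (i) gives $\mathbb E|\Delta_s|\le a\sqrt{2s}$.

*A Fourier bound for (iii) and (v).* For $u>0$, put
$$\Gamma(u)=|\mathbb Ee^{iuM_s}-\mathbb Ee^{iuM'_s}|,\qquad R(u)=-\log|\mathbb Ee^{iuM_1}|,\qquad q=s\kappa a^2u^3/6 .$$
We have $\mathbb Ee^{iuM'_s}=e^{-z}\,\mathbb Ee^{iuM_s}$, where
$$z=s\int_{|x|<\kappa}\big(e^{iux}-1-iux+u^2x^2/2\big)\,\nu(dx).$$
Here $\operatorname{Re}z\ge0$ and $|z|\le q$. Also, $1-\cos y\ge y^2/3$ for $|y|\le2$. Therefore
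$$\Gamma(u)\le e^{-sR(u)}\min\{2,q\},\qquad\text{and}\qquad R(u)\ge v^2u^2/3\ \text{ for }u\le2/\kappa.\tag{3}$$

*Proof of (iii).* For Lipschitz $f$, the mean of $f(X_s)-f(X'_s)$ is the same under all couplings with integrable difference. To see this, truncate $f$ and use dominated convergence. We may therefore compute such means with a common $Y_s$. This gives $\mathbb E\Delta_s=0$. Since $\alpha_s$ lies between $0$ and $\Delta_s$, it follows that
$$|\mathbb E\alpha_s|\le\tfrac12\mathbb E|\Delta_s|\le\tfrac12a\sqrt{2s}.$$

Next we claim that $\Gamma(u)\le qe^{-sv^2u^2/3}+\mathbf 1_{u>2/\kappa}$. If $u\le2/\kappa$ or $q\le1$, this follows from (3). Otherwise it follows from $\Gamma(u)\le1+e^{-sv^2u^2/2}$.

Now use $x\wedge0=(x-|x|)/2$ and $|x|=\frac2\pi\int_0^\infty(1-\cos ux)u^{-2}du$, conditionally on $Y_s$. Since $\kappa\le16b/15$,
$$|\mathbb E\alpha_s|\le\frac1\pi\int_0^\infty\frac{\Gamma(u)}{u^2}\,du\le\frac1\pi\Big(\frac b4+\frac\kappa2\Big)\le\frac{47\,b}{60\pi}<\frac b4 .$$

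*Proof of (iv).* Write $M_s$ as a sum of $n$ independent copies of $M_h$, where $h=s/n$. As $h\to0$, Cauchy–Schwarz gives
$$\mathbb E|J_h|^3\le(\mathbb EJ_h^2\,\mathbb EJ_h^4)^{1/2}\le\big(ha^2(h\kappa^2a^2+3h^2a^4)\big)^{1/2}=h\kappa a^2(1+o(1)).$$
Since $\|\sigma B_h\|_3=o(h^{1/3})$, we get $\limsup_n n\,\mathbb E|M_h|^3\le s\kappa a^2$. By (BE), the distribution functions of $M_s$ and $M'_s$ differ by at most $b/(2v\sqrt s)$. Adding the independent variable $Y_s$ preserves this bound.

*Proof of (v).* If $\sigma>0$, then (iv) gives the claim with $C=T^{1/\delta-1/2}/(2\sigma)$. So let $\sigma=0$, which gives $\varphi=1$.

For $u\le2/\kappa$, (3) gives $q\le\kappa u\cdot sR(u)/2\le\kappa u\,e^{sR(u)/2}$. For $u>2/\kappa$, we have $2<\kappa u$. In both cases $\Gamma(u)\le\kappa u\,|\mathbb Ee^{iuM_s}|^{1/2}$. Multiplying by $|\mathbb Ee^{iuY_s}|\le|\mathbb Ee^{iuY_s}|^{1/2}$ gives
$$|\mathbb Ee^{iuX_s}-\mathbb Ee^{iuX'_s}|\le\kappa u\,|\mathbb Ee^{iuX_s}|^{1/2}.$$
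For $u\ge1$, (O) gives $-\log|\mathbb Ee^{iuX_1}|\ge u^2\bar\sigma_{1/u}^2/3\ge2cu^\delta$, with $c=c(\delta,\nu)>0$. The inversion formula now yields
$$d(s)\le\frac\kappa\pi\int_0^\infty|\mathbb Ee^{iuX_s}|^{1/2}du\le\frac\kappa\pi\Big(1+\int_0^\infty e^{-csu^\delta}du\Big)\le C\kappa s^{-1/\delta}.\qquad∎$$

## 4. Spitzer's identity

The next lemma is a form of Spitzer's identity [Sp]. We include the classical proof by factorisation.

**Lemma 4.** Let $(S_k)$ be a random walk with $S_0=0$, and let $\theta$ be the last index minimising $S_0,\dots,S_n$. Take a uniform random permutation of $n$ points. Given the permutation, attach independent variables $\xi_c$ to its cycles $c$, with $\xi_c$ distributed as $S_{|c|}$. Then
$$(S_n,S_\theta,\theta)\overset d=\sum_c\big(\xi_c,\ \xi_c\wedge0,\ |c|\mathbf 1_{\xi_c\le0}\big).$$

*Proof.* Let $P_k$ be the law of $S_k$, and define
$$G_k(dx)=\mathbb P\big(S_k\in dx,\ S_k=\min_{j\le k}S_j\big),\qquad H_k(dx)=\mathbb P(S_k\in dx,\ S_1,\dots,S_k>0),$$
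with $G_0=H_0=\delta_0$. Splitting the walk at $\theta$ shows that $(S_\theta,S_n-S_\theta,\theta)$ has law
$$\sum_{k=0}^nG_k\otimes H_{n-k}\otimes\delta_k.\tag{4}$$

Consider the formal series $G=\sum z^kG_k$ and $H=\sum z^kH_k$, with coefficients multiplied by convolution. By (4), $GH=\sum z^kP_k=(1-zP_1)^{-1}$. Hence $\log G+\log H=\sum_{j\ge1}z^jP_j/j$. The coefficients of $\log G$ are carried by $(-\infty,0]$, and those of $\log H$ by $(0,\infty)$. So
$$G=\exp\sum_{j\ge1}\frac{z^j}jP_j|_{(-\infty,0]},\qquad H=\exp\sum_{j\ge1}\frac{z^j}jP_j|_{(0,\infty)}.\tag{5}$$

If $\sum_j jm_j=n$, the permutation has exactly $m_j$ cycles of length $j$, for all $j$, with probability $\prod_j(j^{m_j}m_j!)^{-1}$. Let $Q_j$ be the law of $(S_j\wedge0,S_j\vee0,j\mathbf 1_{S_j\le0})$. The law of $\sum_c(\xi_c\wedge0,\xi_c\vee0,|c|\mathbf 1_{\xi_c\le0})$ is then the coefficient of $z^n$ in $\exp\sum_jz^jQ_j/j$. Splitting $Q_j$ according to whether $S_j\le0$ factorises this exponential. By (5), the coefficient equals (4). ∎

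## 5. Proof of Theorem 1

Lemma 3(i) shows that $K=1$ is admissible. We first prove (a)–(c) with the infimum and its last time taken over the grid $\{0,h,\dots,nh\}$, where $h=t/n$.

**The coupling.** Take one uniform permutation of $n$ points. Attach to each cycle $c$ an independent copy $(\xi_c,\xi'_c)$ of the pair $(\xi_{|c|h},\xi'_{|c|h})$. By Lemma 4, the sums over cycles couple the grid triples (endpoint, minimum, time) of $X$ and $X'$.

For $k\le n$, the expected number of $k$-cycles is $1/k$. The expected number of ordered pairs of distinct cycles of lengths $j$ and $k$ is $\mathbf 1_{j+k\le n}/(jk)$. So if $\zeta_s$ is a square-integrable function of $(\xi_s,\xi_s')$, with copies $\zeta_c$, then
$$\mathbb E\sum_c\zeta_c=\sum_{k=1}^n\frac{\mathbb E\zeta_{kh}}k,\qquad \mathbb E\Big(\sum_c\zeta_c\Big)^2\le\sum_{k=1}^n\frac{\mathbb E\zeta_{kh}^2}k+\Big(\sum_{k=1}^n\frac{|\mathbb E\zeta_{kh}|}k\Big)^2.\tag{6}$$
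Moreover, $\sum_{k\le n}f(kh)/k\le\int_0^tf(s)\,ds/s$ whenever $f(s)/s$ is nonincreasing. All majorants $f$ used below have this property.

**The time.** Apply (6) to $\zeta_s=s\,|\mathbf 1_{\xi_s\le0}-\mathbf 1_{\xi'_s\le0}|$, whose mean is $s\,d(s)$. Lemma 3(iv) gives (b). Lemma 3(v) and $d\le1$ give (c).

**The values, when $\varphi^2\le15/16$.** We have $D\le\sum_c|\Delta_c|$. Apply (6) to $\zeta_s=|\Delta_s|$, using $\mathbb E|\Delta_s|\le w(s)$ and $\mathbb E\Delta_s^2\le\min\{2a^2s,K^2\kappa^2\varphi^2\}$. This gives $\mathbb ED\le\mu_1$ and $\mathbb ED^2\le V_K+\mu_1^2$.

**The values, when $\varphi^2>15/16$.** We show that $\mathbb ED^2\le\mu_1^2$, which implies both claims in (a). Put $\beta_s=\Delta_s-\alpha_s$, $x=\sum_c\alpha_c$ and $y=\sum_c\beta_c$. If three numbers sum to zero, the square of each is at most $2/3$ of the sum of the three squares. Hence
$$D^2\le\tfrac23\big(x^2+y^2+(x+y)^2\big).$$
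Since $\alpha_s$ and $\beta_s$ have the same sign, $\alpha_s^2+\beta_s^2\le\Delta_s^2$. By Lemma 3(iii), $\mathbb E\Delta_s=0$ and $|\mathbb E\beta_s|=|\mathbb E\alpha_s|\le w(s)/2$. Applying (6) to $\alpha$, $\beta$ and $\Delta$ gives
$$\mathbb ED^2\le\tfrac43V_1+\tfrac13\mu_1^2 .$$

It remains to check that $\mu_1^2\ge2V_1$. Let $t_0=\kappa^2\varphi^2/(2a^2)$. For $t\ge t_0$, put $\ell=1+\log(t/t_0)$. Then $V_1=b^2\ell/\varphi^2$ and $\mu_1\ge\frac b2(\ell+1+\log4)$. By AM–GM,
$$\mu_1^2\ge b^2\ell\,(1+\log4)=\varphi^2(1+\log4)V_1\ge2V_1 .$$
On $(0,t_0]$, the ratio $V_1/t$ is constant and $\mu_1^2/t$ is nonincreasing in $t$. So the inequality holds there too.

**Removing the grid.** Suppose a sequence of couplings of triples satisfies the bounds, and both marginal laws converge. By tightness and Fatou's lemma, a subsequential limit couples the limit laws and satisfies the same bounds. The bounds do not depend on $n$ or on the drift. We may therefore apply them to $X_s-\eta s$ and $X'_s-\eta s$, let $n\to\infty$, and then let $\eta\downarrow0$. We only need the triples to converge.

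The endpoints and the minima converge, by right-continuity. For the times, fix a càdlàg path $x$ and put $\tilde x_s=x_s\wedge x_{s-}$, which is lower semicontinuous.

* *The limit $n\to\infty$.* If $s$ minimises $\tilde x_s-\eta s$, then $-s$ is a supergradient of the concave function $\eta\mapsto\min_s(\tilde x_s-\eta s)$. So the minimiser $s_\eta$ is unique for all but countably many $\eta$. By Fubini's theorem, for almost every $\eta>0$ it is almost surely unique for both processes. Every limit point of the grid minimisers is a minimiser, so they converge to $s_\eta$.
* *The limit $\eta\downarrow0$*, along such values. Comparing $s_\eta$ with $\tau(x)$ gives $s_\eta\ge\tau(x)$. Every limit point of $s_\eta$ minimises $\tilde x$, and $\tau(x)$ is the last minimiser. So $s_\eta\to\tau(x)$.

This couples $(X_t,\underline X,\tau(X))$ and $(X'_t,\underline X',\tau(X'))$ with properties (a)–(c). Finally, sample each path from its conditional law given its triple. ∎

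## 6. Remarks on the constants

**The formula under Orey's condition in [GM].** Put $\psi=C\kappa\varphi$. The bound in (c) is at most $\int_0^t\min\{1,\psi s^{-1/\delta}\}^{2/3}ds$. For $\delta=2/3$ this integral is $\min\{t,\psi^{2/3}\}(1+\log^+(t\psi^{-2/3}))$. For other $\delta$ it is
$$\min\{t,\psi^\delta\}+\frac{3\delta}{3\delta-2}\,t^{1-2/(3\delta)}\psi^{2/3}\Big(1-\min\{1,t^{-1/\delta}\psi\}^{\delta-2/3}\Big).$$
This is the bound obtained in the proof in [GM]. Their displayed statement omits the factor $3\delta/(3\delta-2)$, and so reduces to $t\min\{1,\psi t^{-1/\delta}\}^{2/3}$. For $\delta>2/3$, that form also follows from (c), after enlarging $C$.

For $\delta<2/3$ the omission must be a misprint. Let $X$ be a driftless $\delta$-stable subordinator, so that $\tau(X)=0$. The law of $(\kappa^{-1}X'_{\kappa^\delta s})_{s\ge0}$ does not depend on $\kappa$ and has a Brownian part. Hence $\mathbb E\tau(X')\ge c\kappa^\delta$ for $t\ge\kappa^\delta$, with $c>0$. This excludes the rate $\kappa^{2/3}$. It also shows that the rate in (c) is optimal for every $\delta<1$.

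**The constant in $\mu_1$.** Following [MR], the proof in [GM] applies the mean central limit theorem with constant $1/2$ to a triangular array. That is the asymptotic constant for a fixed summand law. The best constant valid for all $n$ lies between $0.535$ and $1$ [Go]. Our proof establishes $\mathbb ED\le\mu_1$ without this step. We neither use nor claim the marginal bound $\mathcal W_1(X_s,X_s')\le b/2$ when $\varphi^2>15/16$.

**The role of (BE).** For $u\le1/b$ we have $R(u)\ge v^2u^2/2-\kappa a^2u^3/6\ge v^2u^2/3$. Esseen's smoothing lemma [Fe, §XVI.3] and (3) then give directly
$$d(s)\le\frac2\pi\int_0^{1/b}\frac{\Gamma(u)}u\,du+\frac{24\,b}{\pi v\sqrt{2\pi s}}\le\frac{4b}{v\sqrt s}.$$
So without (BE), Theorem 1 holds unchanged except for a factor $8$ in (b).
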